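\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\lie[1]{\mathfrak{#1}}
\newcommand\U{\mathcal{U}}
\newcommand\A{\mathcal{A}}
\newcommand\W{\mathcal{W}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\Hol{\mathfrak{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
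\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{Holonomic modules and weight modules: transversal Cartan subalgebras and full faithfulness of the weighting functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weighting functor turns a module over a simple Lie algebra $\g$ into a weight module. Nilsson and Mendon\c{c}a studied it on $\U(\h)$-finite modules, where it sends large families of simple modules to coherent families with the same semisimplification. We show that this loss of information is exceptional. Consider holonomic modules whose composition factors have Gelfand--Kirillov dimension greater than $\rank\g$. For a Cartan subalgebra in general position, and on every coset of the root lattice satisfying an explicit nonresonance condition, the weighting functor is exact and fully faithful, and it preserves lattices of submodules. In particular it sends simple modules to simple weight modules, which have infinite multiplicities. For a fixed Cartan subalgebra, two such simple modules, each in general position, have isomorphic weightings exactly when they differ by a twist by the maximal torus. The results hold in all types. They apply to category $\cO$, Whittaker modules and Harish-Chandra modules, and outside types A and C they cover every infinite dimensional simple holonomic module.
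\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsubsection*{The big picture}
Let $\g$ be a complex simple Lie algebra of rank $n$ with Cartan subalgebra $\h$. Weight modules and $\U(\h)$-torsion free modules are the two extreme ways in which $\h$ can act. The \emph{weighting functor}
\[
 \W(M)=\bigoplus_{\mu\in\h^*}M/\m_\mu M,
\]
suggested by Mathieu and introduced by Nilsson \cite{Nil16}, goes from the second class to the first. How much of $M$ does it remember?

Mendon\c{c}a \cite{Men24} studied this functor on the category $\lie A$ of modules that are finitely generated over $\U(\h)$. For an infinite dimensional simple $M\in\lie A$ he related $\W(M)$ to the coherent families of Mathieu \cite{Mat00}, and he showed that such modules exist only in types A and C. In this setting simple modules come in continuous families, while a central character carries at most $n$ irreducible semisimple coherent families. For $\lie{sl}(2)$ the weightings of $\U(\h)$-free modules of finite rank are computed in \cite{GNZ26}.

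Most of the simple modules met in practice are too large to lie in $\lie A$, but they are \emph{holonomic} in the sense of Losev \cite{Los17}. This is true of highest weight modules, Whittaker modules and Harish-Chandra modules. Their weightings usually have infinite multiplicities, and simple weight modules of that kind are poorly understood. Families have been constructed in rank two \cite{FLLZ16,AFFT24}, and the classification for $\lie{sl}(3)$ is very recent \cite{GHN26}.

We prove that on these larger modules the weighting functor loses nothing, provided $\h$ is in general position. Thus, in every type, the holonomic modules with associated variety in a given cone and with no small composition factors form a full subcategory of the category of weight modules.

\subsubsection*{Overview of the results}
The associated variety of a holonomic module is an isotropic cone $V$ of nilpotent elements. In Section~\ref{sec:trans} we say what it means for $\h$ to be \emph{transversal} to $V$, and we prove that the transversal Cartan subalgebras contain a dense open set (Proposition~\ref{prop:generic}). For a coset $t=\lambda+Q$ of the root lattice, let $\W_t(M)$ be the part of $\W(M)$ supported in $t$. We call $t$ \emph{nonresonant} for the central character $\chi_\xi$ if
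\[
 (\lambda-w\cdot\xi)(\varpi)\notin\Z
\]
for every $w$ in the Weyl group and every Weyl conjugate $\varpi$ of a fundamental coweight. This excludes finitely many hypersurfaces of the torus $\h^*/Q$.

\begin{theo*}[\ref{theo:embedding}]
Let $\h$ be transversal to $V$ and let $t\in\h^*/Q$. Consider the holonomic modules with associated variety in $V$, all of whose composition factors have Gelfand--Kirillov dimension greater than $n$ and a central character for which $t$ is nonresonant. On this category $\W_t$ is exact and fully faithful, and it maps the submodules of $M$ bijectively onto the submodules of $\W_t(M)$.
\end{theo*}

So if such an $M$ is simple, the single space $M/\m_\lambda M$ is a simple module over the centralizer of $\h$ in $\U(\g)$, and it determines $M$ within this category. If the cone is allowed to vary, the only ambiguity comes from the maximal torus $H$ of the adjoint group.

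\begin{theo*}[\ref{theo:fibres}]
Let $M$ and $M'$ be simple holonomic modules of Gelfand--Kirillov dimension greater than $n$. Suppose that $\h$ is transversal to each of their associated varieties and that $t$ is nonresonant for both. Then $\W_t(M)\simeq\W_t(M')$ if and only if $M'$ is isomorphic to a twist of $M$ by an element of $H$.
\end{theo*}

Under transversality, the simple modules excluded by the condition on the dimension are exactly those in $\lie A$. Section~\ref{sec:limits} shows that neither this condition nor nonresonance can be dropped from the first theorem. The conjectures of \cite{Men24} concern the excluded case and are not treated here.

The proofs rest on one geometric fact: for general $\h$, distinct points of $V\cap\h^\perp$ lie in distinct $H$-orbits. After a localization, this makes the passage from one weight space of $\W(M)$ to another unipotent. A simple quotient of $\W_t(M)$ therefore varies polynomially with the weight, once we know that its weight spaces are uniformly bounded in a filtered sense. The bound comes from difference equations imposed by nonresonance. Section~\ref{sec:exact} proves exactness, Section~\ref{sec:core} carries out this argument, and Section~\ref{sec:main} deduces the theorems.

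Several ideas come from earlier work. Zariski density of a coset is used as in \cite{Mat00}, and our exactness proof adapts the treatment of derived weighting functors in \cite[\S3]{Men24}. Coinvariants for a subalgebra in general position appear in Beilinson and Bernstein's form of Casselman's theorem \cite{BB83}. Kitagawa \cite{Kit21} bounded the lengths of coinvariants as modules over a centralizer. Our use of nonresonance is modelled on the irreducibility theorem for hypergeometric systems \cite{GKZ90}.

\section{General conventions and preliminary results}

\subsection{Lie algebras and weight modules}
We work over $\C$. Let $G$ be the adjoint group of $\g$, and $H$ the maximal torus with Lie algebra $\h$. We write $\Delta$ for the roots, $\alpha_1,\dots,\alpha_n$ for the simple roots, $e_\alpha$ for root vectors and $W$ for the Weyl group. The root lattice $Q$ is the character group of $H$. The central character of highest weight $\xi$ is $\chi_\xi$, and $w\cdot\xi=w(\xi+\rho)-\rho$.

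Put $\U=\U(\g)$, with its PBW filtration $F$, and $R=\U(\h)$. Let $\A$ be the centralizer of $\h$ in $\U$. The Killing form $(\,,)$ identifies $S=\gr\U$ with $\C[\g]$. Put $B=\gr\A=S^H$, let $\pi\colon\g\to\Spec B$ be the quotient map, and set
\[
 e=\prod_{\alpha\in\Delta}e_\alpha\in B.
\]
The ring $S[1/e]$ is a Laurent polynomial ring in $e_{\alpha_1},\dots,e_{\alpha_n}$ over $B[1/e]$. Hence the fibres of $\pi$ in $\{e\ne0\}$ are single $H$-orbits.

A \emph{weight module} is a $\g$-module on which $\h$ is diagonalizable. Its weight spaces may have infinite dimension. If it is simple, its nonzero weight spaces are simple $\A$-modules, and any one of them determines it.

Let $\m_\mu\subset R$ be the maximal ideal of $\mu\in\h^*$. For $t\in\h^*/Q$ put $\W_t(M)=\bigoplus_{\mu\in t}M/\m_\mu M$, with
\[
 e_\alpha(m+\m_\mu M)=e_\alpha m+\m_{\mu+\alpha}M.
\]
This functor is right exact, and $\Ann M$ annihilates $\W_t(M)$. If $E$ is finite dimensional with weights in $Q$, the evident map is an isomorphism $\W_t(M)\otimes E\simeq\W_t(M\otimes E)$ \cite[\S3]{Men24}.

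For a weight module $L$ supported in $t$, the \emph{completion} $\widehat L=\prod_{\mu\in t}L_\mu$ is a $\g$-module with the same annihilator as $L$. Its projections $\psi_\mu\colon\widehat L\to L_\mu$ satisfy $u\psi_\mu=\psi_{\mu+\nu}u$ for $u\in\U$ of weight $\nu$. Composition with them gives
\begin{equation}\label{eq:adj}
 \Hom_\g(M,\widehat L)=\Hom_\g(\W_t(M),L).
\end{equation}

\subsection{Holonomic modules}
We write $\Dim$ for Gelfand--Kirillov dimension, and $V(M)\subseteq\g$ for the associated variety of a finitely generated $\U$-module. The zero module and the empty set have dimension $-\infty$. Put $d(M)=\frac12\Dim(\U/\Ann M)$.

An \emph{isotropic cone} is a closed $\C^*$-stable subvariety $V$ of the nilpotent cone such that, for every nilpotent orbit $\cO$, the Kirillov--Kostant form vanishes on the smooth locus of $V\cap\cO$. A module $M$ is \emph{holonomic} if it is finitely generated, $Z(\g)$ acts locally finitely on it, and $V(M)$ is an isotropic cone.

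\begin{prop}[{\cite[Theorems 1.1--1.3]{Los17}}]\label{prop:losev}
A finitely generated module $M$ with a central character satisfies $\Dim M\ge d(M)$. Holonomic modules have finite length, and $\Dim M=d(M)$ if $M$ is simple and holonomic.
\end{prop}

We also need Gabber's maximality principle, in the following generality.

\begin{prop}[{\cite[\S\S2 and 6]{YZ99}}]\label{prop:gabber}
Let $D$ be a filtered algebra such that $\gr D$ is commutative, connected graded and finitely generated. Let $P$ be a $D$-module all of whose nonzero submodules have dimension $m$, and let $P_0\subseteq P_1\subseteq P$ be submodules. If $P_0$ is finitely generated and $\Dim(P_1/P_0)\le m-2$, then $P_1$ is finitely generated.
\end{prop}

\subsection{Nonresonant cosets}
Let $\lie p=\lie l\oplus\lie u$ be a maximal parabolic subalgebra with $\h\subseteq\lie l$. The set $\Delta(\lie u)$ of roots of its nilradical consists of the roots that are positive on a certain $W$-conjugate $\varpi_{\lie p}$ of a fundamental coweight.

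\begin{defin}
The coset $t=\lambda+Q$ is \emph{nonresonant} for $\chi_\xi$ if $(\lambda-w\cdot\xi)(\varpi_{\lie p})\notin\Z$ for all $w\in W$ and all such $\lie p$.
\end{defin}

In the next two lemmas, $K$ is a nonzero weight module with a central character, supported in a coset $t$ that is nonresonant for this character. The first lemma is the argument of Casselman and Osborne \cite{CO75}, keeping track of the homotopy.

\begin{lem}\label{lem:homotopy}
Each weight component of the Chevalley--Eilenberg chain complex $\bigwedge\lie u\otimes K$ has a contracting homotopy given by an element of $\End(\bigwedge\lie u)\otimes\U$.
\end{lem}
\begin{proof}
Write $\varpi=\varpi_{\lie p}$. Let $\rho'$ be the half sum of the roots of a Borel subalgebra $\lie b'$ with $\h\subset\lie b'\subseteq\lie p$. By Harish-Chandra's theorem there are $z_j\in Z(\g)$ with
\[
 \sum_j\chi_\xi(z_j)X^j=\prod_{w\in W}\bigl(X-(w\cdot\xi+\rho+\rho')(\varpi)\bigr)\qquad\text{for all }\xi.
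\]
The element $\zeta=\sum z_j\varpi^j$ commutes with $\lie l$. So it is congruent to some $\zeta'\in Z(\lie l)$ modulo $\lie u\U\cap\U\lie u^-$. A $\lie b'$-lowest weight $\mu$ with central character $\chi_\xi$ satisfies $\mu-\rho'\in W(\xi+\rho)$. Thus $\zeta$, and hence $\zeta'$, kills lowest weight vectors of every weight. It follows that $\zeta'=0$ and $\zeta\in\lie u\U$.

The complex $\bigwedge\lie u\otimes\U$ is a free resolution of the right module $\U/\lie u\U$. The actions of $\h$ and $Z(\g)$ make $\zeta$ a right $\U$-linear endomorphism of this complex, and it is zero on homology. So it is null-homotopic, and we may replace the homotopy by its component of weight zero. Now tensor with $K$ over $\U$. Since $\rho+\rho'\in Q$, nonresonance shows that $\zeta$ acts on each weight component by a nonzero scalar.
\end{proof}

The second lemma uses the method of Fernando \cite{Fer90}; see also \cite{DMP00}.

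\begin{lem}\label{lem:support}
There is a nonzero submodule $K'\subseteq K$ such that the roots $\alpha$ with $e_\alpha$ injective on $K'$ generate $Q$ as a monoid. For every $\mu\in t$ there is a nonzero $v\in K_\mu$ with
\[
 \Dim_\A(\A v)\ge d(\U v)-n.
\]
\end{lem}
\begin{proof}
The vectors killed by a power of $e_\alpha$ form a submodule. Passing to submodules finitely many times, we find a cyclic $K'\ne0$ on which every $e_\alpha$ is injective or locally nilpotent. Let $Q'$ be the monoid generated by the injective roots.

Suppose that $Q'$ lies in a closed half-space. Then for some maximal parabolic all root vectors of $\lie u$ are locally nilpotent. By PBW, $\lie u$ acts locally finitely, so it kills a nonzero vector. This gives nonzero homology in the top degree, against Lemma~\ref{lem:homotopy}. Hence $Q'$ is a group of finite index in $Q$. If $Q'\ne Q$, the subalgebra generated by the $e_\alpha$ with $\alpha\notin Q'$ is a nonzero ideal, so it is $\g$. The elements acting locally finitely form a subalgebra \cite{Fer90}. Then no root is injective, which is absurd. So $Q'=Q$, and all $K'_\mu$ with $\mu\in t$ are nonzero.

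Take $0\ne v\in K'_\mu$. The space $F_k\U$ has $O(k^n)$ weights $\nu$. For a constant $C$, each $-\nu$ is the weight of a product of at most $Ck$ injective root vectors. This product embeds $(F_k\U)_\nu v$ in $(F_{(C+1)k}\A)v$. So $\Dim\U v\le\Dim_\A\A v+n$, and Proposition~\ref{prop:losev} applies.
\end{proof}

\section{Transversal Cartan subalgebras}\label{sec:trans}

In this section we make general position precise. We first describe the intersection of a nilpotent orbit with $\h^\perp$. This is where the minimal orbits of types A and C separate from all the others.

\subsection{Nilpotent orbits and $\h^\perp$}

\begin{lem}\label{lem:orbit}
Let $\cO$ be a nonzero nilpotent orbit, of dimension $2d$. The projection $\cO\to\h^*$ is dominant, and $\dim(\cO\cap\h^\perp)\le2d-n$. If $d>n$, then $\overline\cO\cap\h^\perp$ is irreducible of dimension $2d-n$, and $e$ does not vanish identically on it.
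\end{lem}
\begin{proof}
The projection is the moment map of $H$. Its differential at $v$ has corank equal to the dimension of the stabilizer of $v$ in $H$. Since $\cO$ spans $\g$, a general point has trivial stabilizer. This proves dominance.

Only finitely many stabilizers occur. Let $\Sigma\ne1$ be the stabilizer of $v\in\cO\cap\h^\perp$, and put $k=\dim\Sigma$. The fixed locus $\cO^\Sigma$ is smooth and symplectic. Its normal space at $v$ is a faithful symplectic representation of $\Sigma$, so it has even dimension $c\ge\max(2,2k)$. On the points with stabilizer exactly $\Sigma$ the moment map has constant rank $n-k$. Those lying in $\h^\perp$ therefore form, near $v$, a variety of dimension
\[
 2d-n-(c-k).
\]
The set $Y_1$ of points of $\cO\cap\h^\perp$ with trivial stabilizer is empty or smooth of dimension $2d-n$. This proves the dimension bound.

We have $c-k\ge2$ unless $k=1$ and $c=2$. We claim that this exception forces $d=n$. The torus $\Sigma^\circ$ defines a parabolic subalgebra $\lie p=\lie l\oplus\lie u$ with $v\in\lie l$. It is maximal, because the centre of $\lie l$ centralizes $v$. The normal space is the sum of the dual spaces $[\lie u,v]$ and $[\lie u^-,v]$, so $\ad v$ has rank one on $\lie u^-$. The vector field of $v$ on $G/P$ therefore vanishes on a hyperplane of the open cell. As $G/P$ has Picard rank one, this is a nonzero vector field vanishing on an ample divisor. By Wahl's theorem \cite{Wah83}, a projective manifold with such a field is a projective space $\PP^m$. The only simple Lie algebras transitive on $\PP^m$ are $\lie{sl}(m+1)$ and $\lie{sp}(m+1)$ \cite{Dem77}. The nilpotent matrix $v$ has a hyperplane of eigenvectors, so it has rank one. In both cases its orbit has dimension $2n$, as claimed.

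Now let $d>n$. The complement of $Y_1$ in $\overline\cO\cap\h^\perp$, including the smaller orbits and the origin, has dimension at most $2d-n-2$. Every component of $\overline\cO\cap\h^\perp$ has dimension at least $2d-n$, so $Y_1$ is dense. By Grothendieck's connectedness theorem \cite[XIII, \S2]{SGA2}, the intersection of an irreducible projective variety of dimension $2d-1$ with $n$ hyperplanes stays connected after removal of a closed set of dimension less than $2d-n-2$. So $Y_1$ is connected. Being smooth, it is irreducible.

Finally, $\overline\cO\cap\h^\perp$ contains the long root vectors, so no $e_\alpha$ with $\alpha$ long vanishes identically on it. If some $e_\alpha$ with $\alpha$ short did, then by $W$-symmetry all of these would. The long roots would generate a proper subgroup of $Q$, and no point would have trivial stabilizer. This contradicts $Y_1\ne\emptyset$.
\end{proof}

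\subsection{Existence of transversal subalgebras}

\begin{defin}
We say that $\h$ is \emph{transversal} to an isotropic cone $V$ if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item $V\cap\lie n=\{0\}$ for the nilradical $\lie n$ of every Borel subalgebra containing $\h$.
\item For every nonzero nilpotent orbit $\cO$, of dimension $2d$, the set $V\cap\cO\cap\h^\perp$ has dimension at most $d-n$, and its intersection with $\{e=0\}$ has dimension less than $d-n$.
\item If $v\in V\cap\h^\perp$, $s\in H$ and $sv\in V$, then $sv=v$.
\end{enumerate}
\end{defin}

\begin{prop}\label{prop:generic}
For every isotropic cone $V$, the subalgebra $g\h$ is transversal to $V$ for all $g$ in a dense open subset of $G$.
\end{prop}
\begin{proof}
We treat one nonzero orbit $\cO$ at a time. Since $\dim(V\cap\cO)\le d$, a subvariety $X\subseteq\cO$ satisfies $\dim(V\cap gX)\le\dim X-d$ for general $g$ \cite{Kle74}. Also, a $\C^*$-stable subset of $\cO$ of dimension at most zero is empty. So (T1) follows from $\dim(\cO\cap\lie n)=d$ \cite[\S3.3]{CG97}, and (T2) follows from Lemma~\ref{lem:orbit}.

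For (T3), consider the $G$-invariant one-form $\theta_v([\xi,v])=(v,\xi)$ on $\cO$. Up to sign it is the contraction of the symplectic form with the Euler field. Subvarieties of isotropic varieties are isotropic \cite[\S1.3]{CG97}, and $V$ is a cone. So $\theta$ pulls back to zero under every map from a smooth variety into $V\cap\cO$.

Divide
\[
 \{(g,s,v)\in G\times H\times(\cO\cap\h^\perp)\mid gv\in V,\ gsv\in V\}
\]
into finitely many smooth pieces. Over a dense open subset of $G$, every piece maps submersively to $G$. Take a point $(g,s,v)$ over this subset. For each $\xi\in\g$ its piece has a tangent vector $(g\xi,s\eta,\dot v)$, with $\eta\in\h$. Pulling $\theta$ back by the maps $gv$ and $gsv$ gives
\[
 (v,\xi)+\theta(\dot v)=0,\qquad (sv,\xi)+(v,\eta)+\theta(\dot v)=0.
\]
Since $(v,\eta)=0$, we get $(sv-v,\xi)=0$ for all $\xi$. Thus $sv=v$.
\end{proof}

\section{Weighting functor on holonomic modules}\label{sec:exact}

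From now on $\h$ is transversal to $V$, and $t\in\h^*/Q$. Let $\Hol_{V,t}$ be the category of holonomic modules $M$ with $V(M)\subseteq V$ such that $t$ is nonresonant for the central character of every composition factor. We give its objects good filtrations $F$.

\begin{lem}\label{lem:free}
Let $M$ be holonomic with $V(M)\subseteq V$. Then $\gr M$ is finitely generated over $B$. There is a nonzero $p_M\in R$ such that, whenever $p_M(\mu)\ne0$, we have $\Tor_1^R(M,R/\m_\mu)=0$ and the image of $F_kM$ in $M/\m_\mu M$ has dimension $\rank_R(RF_kM)$ for all $k$.
\end{lem}
\begin{proof}
By the Hilbert--Mumford criterion, $\pi^{-1}(\pi(0))$ is the union of the nilradicals in (T1). So $\gr M/B_{>0}\gr M$ has finite dimension, which gives the first claim. As $R$ is central in $\A$, the sum $\bigoplus_kRF_kM/RF_{k-1}M$ is a finitely generated $R\otimes B$-module. By generic freeness, all its summands become projective after inverting one nonzero $p_M\in R$. Then $M[1/p_M]$ is projective and each $(RF_kM)[1/p_M]$ is a direct summand of it.
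\end{proof}

For a two-sided ideal $I\subseteq\U$, write $M^I$ for the submodule of vectors killed by $I$.

\begin{prop}\label{prop:exact}
\begin{enumerate}
\item The functor $\W_t$ is exact on $\Hol_{V,t}$.
\item For $M\in\Hol_{V,t}$ the module $\W_t(M)$ is finitely generated, and it is nonzero if $M$ has infinite dimension.
\item For $M\in\Hol_{V,t}$ we have $\W_t(M^I)=\W_t(M)^I$.
\end{enumerate}
\end{prop}
\begin{proof}
A nonzero subquotient of $\W_t(M)$ has a nonzero submodule with a central character. By Lemma~\ref{lem:support}, its support is all of $t$.

(i) Let $M'\subseteq M$. Since $t$ is Zariski dense, it contains a $\mu$ with $p_{M/M'}(\mu)\ne0$. The kernel of $\W_t(M')\to\W_t(M)$ vanishes in weight $\mu$, so it is zero.

(ii) For the same reason $\W_t(M)$ is generated by one weight space, and that space is finitely generated over $\A$. Suppose that $\W_t(M)=0$. By Lemma~\ref{lem:free}, $M$ is then $R$-torsion. Being finitely generated over $\A$, it is killed by a nonzero $q\in R$. The symbol of $q$ vanishes on $V(\U/\Ann M)$. By the dominance in Lemma~\ref{lem:orbit}, this variety contains no nonzero orbit. So $M$ has finite dimension.

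(iii) Let $E\subseteq I$ be a finite dimensional $\ad\g$-stable subspace generating $I$. Then $M^I$ is the kernel of the $\g$-homomorphism $M\to M\otimes E^*$ given by the action of $E$. The central characters of $M\otimes E^*$ have the form $\chi_{\xi+\nu}$, with $\chi_\xi$ occurring in $M$ and $\nu\in Q$. So $M\otimes E^*\in\Hol_{V,t}$. The functor $\W_t$ takes our map to the corresponding map $\W_t(M)\to\W_t(M)\otimes E^*$, and (i) applies.
\end{proof}

\section{Holonomic submodules of a completed weight module}\label{sec:core}

Throughout this section $L$ is a simple weight module supported in $t$, with
\[
 \delta=d(L)-n\ge1,
\]
and $M\in\Hol_{V,t}$ is a nonzero submodule of $\widehat L$. By \eqref{eq:adj} there is a surjection $\W_t(M)\to L$. Our goal is to show that it is injective. Fix $\lambda\in t$ with $p_M(\lambda)\ne0$.

\subsection{A saturated filtration}
Put $Y=V(M)\cap\h^\perp$. As $\Ann L$ kills $M$, the variety $V(M)$ meets only orbits of dimension at most $2d(L)$. By (T2),
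\[
 \dim Y\le\delta,\qquad\dim(Y\cap\{e=0\})<\delta.
\]
The spaces $F_kL=\bigoplus_\mu\psi_\mu(F_kM)$ form a $\U$-module filtration of $L$. Each $\gr L_\mu$ is a $B$-module quotient of
\[
 X=\gr M/\h\gr M,
\]
an $S$-module supported on $Y$ and finitely generated over $B$. Let $Z_\mu\subseteq\pi(Y)$ be the support of $\gr L_\mu$. It depends only on the $\A$-module $L_\mu$. By Lemma~\ref{lem:support}, $\dim Z_\mu=\delta$.

\begin{defin}
A homogeneous multiple $f\in B$ of $e$ is \emph{adapted to $M$} if:
\begin{enumerate}[label=(\alph*)]
\item $\dim(Z_\mu\cap\{f=0\})<\delta$ for all $\mu\in t$;
\item $f$ lies in every associated prime of $\gr L_\lambda$ of dimension less than $\delta$;
\item there are units $x_1,\dots,x_n\in S[1/f]$, of degree zero and weights $\alpha_1,\dots,\alpha_n$, that are equal to $1$ on $Y\cap\{f\ne0\}$.
\end{enumerate}
\end{defin}

\begin{lem}
There is an element adapted to $M$.
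\end{lem}
\begin{proof}
The map $\pi$ is finite on $Y$, and by (T3) it is injective on $Y\cap\{e\ne0\}$. So it maps the components of $Y$ of dimension $\delta$ birationally onto distinct varieties. The cokernel of $B\to\C[Y]$ therefore has dimension less than $\delta$. By graded prime avoidance, some homogeneous multiple $f$ of $e$ kills this cokernel, satisfies (b), and vanishes on no component of $\pi(Y)$ of dimension $\delta$. Choose $b_i\in B$, homogeneous of degree $\deg f+1$, with $b_i=fe_{\alpha_i}$ on $Y$. These functions have no zeros on $Y\cap\{f\ne0\}$. Put $x_i=fe_{\alpha_i}/b_i$, and then replace $f$ by $fb_1\cdots b_n$.
\end{proof}

Fix an adapted $f$, of degree $r$, and a lift $\tilde f\in F_r\A$. Define
\[
 F'_kL=\{v\in L\mid\tilde f^{\,j}v\in F_{k+jr}L\text{ for }j\gg0\},\qquad
 \Gamma=\gr^{F'}L=\bigoplus_{\mu\in t}\Gamma_\mu.
\]
Rees algebras and modules are written with a central variable $\hbar$, and we put $\hat f=\tilde f\hbar^r$.

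\begin{lem}\label{lem:sat}
$F'$ is a $\U$-module filtration containing $F$, the element $f$ is injective on $\Gamma$, and $\Gamma[1/f]=(\gr L)[1/f]$. On each $L_\mu$ the filtration $F'$ is good over $\A$. All root vectors act injectively on $L$.
\end{lem}
\begin{proof}
Let $u\in F_a\U$ and $v\in F'_kL\cap F_lL$. We have
\[
 \tilde f^{\,j}uv=\sum_i\binom ji(\ad\tilde f)^i(u)\,\tilde f^{\,j-i}v,\qquad(\ad\tilde f)^i(u)\in F_{a+i(r-1)}\U.
\]
The terms with $i\ge l-k$ lie in $F_{a+k+jr}L$, and for large $j$ so do the others. Thus $uv\in F'_{a+k}L$. The definition shows directly that $f$ is injective on $\Gamma$, and that $\gr L\to\Gamma$ has $f$-torsion kernel and cokernel.

Let $P_0\subseteq P_1$ be the Rees modules of $F$ and $F'$ inside $P=L_\mu[\hbar^{\pm1}]$, over the Rees algebra of $\A$. This algebra has a filtration with associated graded algebra $B[\hbar]$. As $L_\mu$ is simple, every nonzero homogeneous element of $P$ generates a module of dimension $\delta+1$. The largest submodule of smaller dimension is graded, so it is zero.

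A finitely generated submodule of $P_1/P_0$ lies in some $\hbar^{-j}P_0/P_0$ and is $\hat f$-torsion. So it has a finite filtration whose factors are $f$-torsion submodules of $\gr L_\mu$. By (a), $\Dim(P_1/P_0)\le\delta-1$. Proposition~\ref{prop:gabber} shows that $P_1$ is finitely generated, that is, $F'$ is good on $L_\mu$.

In particular $F'$ is separated. Each $e_\alpha$ divides $f$, so it is injective on $\Gamma$ and hence on $L$.
\end{proof}

\subsection{A bound independent of the weight}
Put $\Omega=\Gamma_\lambda[1/f]$. By (b), all nonzero $B$-submodules of $\Omega$ have dimension $\delta$. For $\nu=\sum\nu_i\alpha_i\in Q$ put $x^\nu=\prod x_i^{\nu_i}$ and
\[
 \Lambda_\nu=x^\nu\Gamma_{\lambda-\nu}\subseteq\Omega.
\]
This is a graded $B$-module isomorphic to $\Gamma_{\lambda-\nu}$, and $\Lambda_\nu[1/f]=\Omega$.

\begin{prop}\label{prop:bound}
The $B$-module $\Lambda_\infty=\sum_{\nu\in Q}\Lambda_\nu$ is finitely generated.
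\end{prop}
\begin{proof}
\emph{Step 1: a common submodule.} The projections $\psi_\mu$ induce surjections $\bar\psi_\mu\colon X[1/f]\to\Gamma_\mu[1/f]$ with $x^\nu\bar\psi_{\lambda-\nu}=\bar\psi_\lambda x^\nu$. Let $X^\circ$ be the image of $X$ in $X[1/f]$. By (c), each $x_i-1$ is nilpotent on $X[1/f]$. So $X^+=\sum_\nu x^\nu X^\circ$ is finitely generated, and $f^aX^+\subseteq X^\circ$ for some $a$. Put $\Lambda=\bar\psi_\lambda(f^aX^+)$. Then $\Lambda[1/f]=\Omega$. Since $x^\nu X^+=X^+$,
\[
 \Lambda=x^\nu\bar\psi_{\lambda-\nu}(f^aX^+)\subseteq\Lambda_\nu\qquad\text{for all }\nu.
\]

The quotient $\Lambda_\nu/\Lambda$ is supported on $Z_\lambda\cap\{f=0\}$. Let $\lie q$ run over the primes of the components of this set of dimension $\delta-1$. There are constants $\epsilon_{\lie q}>0$ such that
\begin{equation}\label{eq:c}
 c(\nu):=\lim_{k\to\infty}k^{1-\delta}\dim(\Lambda_\nu/\Lambda)_{\le k}
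 =\sum_{\lie q}\epsilon_{\lie q}\operatorname{length}(\Lambda_\nu/\Lambda)_{\lie q}\ \ge0.
\end{equation}
Put $\gamma(k)=\dim\Lambda_{\le k}$. Then $\gamma(k+1)-\gamma(k)=O(k^{\delta-1})$, and for each $\nu$
\begin{equation}\label{eq:hilb}
 \dim F'_kL_{\lambda-\nu}=\gamma(k)+c(\nu)k^{\delta-1}+o(k^{\delta-1}).
\end{equation}

\emph{Step 2: $c$ grows at most linearly.} Choose $b$ with $f^bx_i^{\pm1}\in S$ for all $i$. These elements embed $\Gamma_\mu$ in $\Gamma_{\mu\pm\alpha_i}$ and raise degrees by $br$. So \eqref{eq:hilb} gives
\[
 |c(\nu+\alpha_i)-c(\nu)|\le\limsup_{k\to\infty}k^{1-\delta}\bigl(\gamma(k+br)-\gamma(k)\bigr),
\]
and the right side is finite and independent of $\nu$.

\emph{Step 3: difference equations.} Let $\lie u$ be the nilradical of a maximal parabolic subalgebra containing $\h$. For $J\subseteq\Delta(\lie u)$, let $\alpha_J$ be the sum of $J$ and $e_J$ the wedge product of its root vectors. Let $C$ be the component of weight $\lambda-\nu$ of $\bigwedge\lie u\otimes L$. It is filtered by the finite dimensional subcomplexes
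\[
 C_{\le k}=\bigoplus_Je_J\otimes F'_{k-|J|}L_{\lambda-\nu-\alpha_J}.
\]
The complex $\gr C$ is a weight component of the Koszul complex of the $e_\alpha$, $\alpha\in\Delta(\lie u)$, on $\Gamma$. It consists of finitely generated $B$-modules and becomes exact when $f$ is inverted. By (a), its homology in degree $k$ of the grading has dimension $o(k^{\delta-1})$.

By Lemma~\ref{lem:homotopy}, $C$ has a contracting homotopy that raises the filtration by at most a fixed $m$. So $C_{\le k}\to C_{\le k+m}$ is zero on homology, and
\[
 \dim H_*(C_{\le k})\le\dim H_*(C_{\le k+m}/C_{\le k})=o(k^{\delta-1}).
\]
Computing the Euler characteristic of $C_{\le k}$ from \eqref{eq:hilb}, we find
\[
 \sum_J(-1)^{|J|}c(\nu+\alpha_J)=-\lim_{k\to\infty}k^{1-\delta}\sum_J(-1)^{|J|}\gamma(k-|J|).
\]
The right side does not depend on $\nu$. Let $\tau^\alpha\in\C[Q]=\C[H]$ act on functions on $Q$ by translation by $\alpha$, and put $D_{\lie u}=\prod_{\alpha\in\Delta(\lie u)}(1-\tau^\alpha)$. We have shown that $D_{\lie u}c$ is constant. Hence $D_{\lie u}^2c=0$ for every $\lie u$.

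\emph{Step 4: $c$ is bounded.} Systems of this kind were studied by Dahmen and Micchelli \cite{DM85}; we need only the following observation. Let $s\in H$ be a common zero of the $D_{\lie u}$. The roots trivial on $s$ span $\h^*$, for otherwise they would all be roots of the Levi factor of one maximal parabolic. So the common zeros form a finite set of elements of finite order, say dividing $N$. By the Nullstellensatz, a power of each $\tau^{N\alpha_i}-1$ kills $c$. Thus $c$ is polynomial on each coset of $NQ$. A nonnegative polynomial of at most linear growth on a lattice is constant. So $c$ is bounded.

By \eqref{eq:c}, one power $f^l$ kills all the modules $(\Lambda_\nu/\Lambda)_{\lie q}$. Therefore $(\Lambda+f^l\Lambda_\infty)/\Lambda$ has dimension at most $\delta-2$. Proposition~\ref{prop:gabber}, applied to $B$ and $\Omega$, shows that $f^l\Lambda_\infty\simeq\Lambda_\infty$ is finitely generated.
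\end{proof}

Put $\beta(k)=\dim(\Lambda_\infty)_{\le k}$. This function vanishes for $k\ll0$ and is asymptotic to a positive multiple of $k^\delta$. The module $\Lambda_\infty/\Lambda_0$ has dimension less than $\delta$, and any two good filtrations lie within a bounded shift of each other. This gives:

\begin{cor}\label{cor:bound}
We have $\dim F'_kL_\mu\le\beta(k)$ for all $k$ and all $\mu\in t$. The $k$-th term of any good filtration of the $\A$-module $L_\lambda$ has dimension $\beta(k)+O(k^{\delta-1})$.
\end{cor}

\subsection{Polynomial dependence on the weight}
We now lift the $x_i$ to operators, using truncated microlocalization as in \cite{AVV89}. Fix $k$. By Corollary~\ref{cor:bound} there is $N\ge1$ with $F'_{k-N}L=0$. Let $\widetilde\U$ be the Rees algebra of $\U$, and $\widetilde L$ the Rees module of $F'$. The operator $\ad\hat f$ is nilpotent on $\widetilde\U/\hbar^N\widetilde\U$, so we can form the Ore localizations
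\[
 \cR=(\widetilde\U/\hbar^N\widetilde\U)[\hat f^{-1}],\qquad
 \cL=(\widetilde L/\hbar^N\widetilde L)[\hat f^{-1}]=\bigoplus_{\mu\in t}\cL_\mu.
\]
Here $\cR/\hbar\cR=S[1/f]$. Since $\hat f$ is injective on each $\widetilde L/\hbar^j\widetilde L$, the map $v\mapsto v\hbar^k$ embeds $F'_kL$ in $\cL$. Lift $x_i$ to $\hat x_i\in\cR$ of degree zero and weight $\alpha_i$. These lifts are units, because $\hbar$ is nilpotent. Put $\hat x^\nu=\hat x_1^{\nu_1}\cdots\hat x_n^{\nu_n}$.

Let $M'\subseteq\widehat L$ be any finitely generated submodule with a good filtration satisfying
\begin{equation}\label{eq:bounded}
 \psi_\mu(F_jM')\subseteq F'_jL_\mu\qquad\text{for all }j\text{ and }\mu.
\end{equation}
The module $M$ is an example. The Rees module of $M'$ maps to $\prod_\mu\cL_\mu$. Let $\cM'$ be the $\cR$-submodule generated by its image.

\begin{lem}\label{lem:nilp}
If the image of $y\in\cR$ in $S[1/f]$ vanishes on $V(M')\cap\h^\perp\cap\{f\ne0\}$, then $y$ is nilpotent on $\cM'$.
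\end{lem}
\begin{proof}
For $h\in\h$, the element $h\hbar$ acts on $\cL_\mu$ as $\mu(h)\hbar$, so its $N$-th power kills $\cM'$. Thus $\cM'/\hbar\cM'$ is a quotient of $(\gr M')[1/f]$ supported in $\h^\perp$. Some power $y^a$ therefore maps $\cM'$ into $\hbar\cM'$, and $y^{aN}\cM'=0$.
\end{proof}

For $m\in F_kM'$ and $\nu\in Q$ define
\[
 \Phi_\nu(m)=\hat x^\nu\,\psi_{\lambda-\nu}(m)\hbar^k\in\cL_\lambda.
\]
This is the $\lambda$-component of $\hat x^\nu$ applied to the image of $m\hbar^k$ in $\cM'$. As $\hat x^\nu$ is a unit,
\begin{equation}\label{eq:kernel}
 \Phi_\nu(m)=0\iff\psi_{\lambda-\nu}(m)=0.
\end{equation}

\begin{theo}\label{theo:core}
The map $\W_t(M)\to L$ is an isomorphism.
\end{theo}
\begin{proof}
Take $M'=M$ above. By (c) and Lemma~\ref{lem:nilp}, each $\hat x_i$ is unipotent on $\cM'$. So $\Phi_\nu|_{F_kM}$ is a polynomial function of $\nu$, and its images lie in one finite dimensional space $E$. Regard it as a polynomial in $\mu=\lambda-\nu$, that is, as an $R$-linear map
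\[
 \Phi\colon R\otimes F_kM\longrightarrow R\otimes E.
\]
Suppose that $\Phi(\sum q_j\otimes m_j)=0$. By \eqref{eq:kernel}, the element $m=\sum q_jm_j$ satisfies
\[
 \psi_\mu(m)=\psi_\mu\Bigl(\sum q_j(\mu)m_j\Bigr)=0\qquad\text{for all }\mu\in t.
\]
Since $M\subseteq\widehat L$, we get $m=0$. As $t$ is Zariski dense, it follows that
\[
 \rank_R(RF_kM)\le\rank\Phi=\max_{\mu\in t}\dim\psi_\mu(F_kM)\le\beta(k).
\]

Let $K$ be the kernel of $\W_t(M)\to L$. By Lemma~\ref{lem:free}, the image of $F_kM$ in $M/\m_\lambda M$ has dimension at most $\beta(k)$. Its image in $L_\lambda$ has dimension $\beta(k)+O(k^{\delta-1})$, by Corollary~\ref{cor:bound}. Hence $\Dim_\A K_\lambda<\delta$.

Suppose that $K\ne0$. It has the central character of $L$, so Lemma~\ref{lem:support} gives a nonzero $v\in K_\lambda$ with $d(\U v)<\delta+n=d(L)$. Put $I=\Ann\U v$. Proposition~\ref{prop:exact}(iii) shows that $M^I\ne0$. By \eqref{eq:adj}, the inclusion $M^I\subseteq\widehat L$ gives a surjection $\W_t(M^I)\to L$. Then $I$ kills $L$, so $d(L)\le d(\U v)$, a contradiction.
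\end{proof}

\section{The embedding into weight modules and its fibres}\label{sec:main}

\subsection{Submodules and morphisms}
Let $\Hol^{>}_{V,t}$ be the full subcategory of $\Hol_{V,t}$ of modules all of whose composition factors have Gelfand--Kirillov dimension greater than $n$.

\begin{theo}\label{theo:embedding}
The functor $\W_t$ is exact and fully faithful on $\Hol^{>}_{V,t}$. For $M\in\Hol^{>}_{V,t}$, it maps the submodules of $M$ bijectively onto the submodules of $\W_t(M)$.
\end{theo}
\begin{proof}
By Proposition~\ref{prop:exact}, $\W_t$ is exact and kills no nonzero object. So it is faithful, it reflects isomorphisms, and it is injective on submodules.

We show by induction on the length of $M$ that every proper submodule $K\subset\W_t(M)$ comes from a submodule of $M$. As $\W_t(M)$ is finitely generated, $K$ lies in a maximal submodule $K_1$. Put $L=\W_t(M)/K_1$, and let $M_1\ne M$ be the kernel of the corresponding map $M\to\widehat L$. The ideal $\Ann L$ kills $M/M_1$, so $d(L)>n$ by Proposition~\ref{prop:losev}. Theorem~\ref{theo:core} shows that $\W_t(M/M_1)\to L$ is an isomorphism. Thus $K_1=\W_t(M_1)$, and the induction hypothesis applies to $M_1$.

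Finally, let $\varphi\colon\W_t(M)\to\W_t(M')$ be a morphism. Its graph is $\W_t(P)$ for a submodule $P\subseteq M\oplus M'$. The projection $P\to M$ becomes an isomorphism under $\W_t$, so it is one. Hence $P$ is the graph of a morphism inducing $\varphi$.
\end{proof}

\begin{cor}\label{cor:simple}
Let $M\in\Hol^{>}_{V,t}$ be simple, and put $L=\W_t(M)$.
\begin{enumerate}
\item $L$ is a simple weight module with support $t$ and $\Ann L=\Ann M$. All root vectors act injectively on it.
\item For $\mu\in t$, the $\A$-module $M/\m_\mu M$ is simple, of Gelfand--Kirillov dimension $\Dim M-n$.
\item $M$ is the only simple holonomic submodule of $\widehat L$ with associated variety in $V$.
\end{enumerate}
\end{cor}
\begin{proof}
The module $L$ is simple by the theorem, and $M$ embeds in $\widehat L$ by \eqref{eq:adj}. So the annihilators agree. The rest of (i) and (ii) was shown in Lemma~\ref{lem:sat} and at the start of Section~\ref{sec:core}. Let $M'\subseteq\widehat L$ be as in (iii). Since $\W_t(M')$ maps onto $L$, we have $\Ann M'=\Ann L$, so $M'\in\Hol^{>}_{V,t}$. Then $\Hom_\g(M',\widehat L)=\Hom_\g(M',M)$ by \eqref{eq:adj} and the theorem.
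\end{proof}

\begin{eg}
The nilradical of a Borel subalgebra $\lie b'$ is an isotropic cone. It contains the associated varieties of all modules in category $\cO$ for $\lie b'$, and of all Whittaker modules of finite length for $\lie b'$. For a symmetric subalgebra $\lie k$, the nilpotent elements of $\lie k^\perp$ form an isotropic cone containing the associated varieties of all Harish-Chandra modules for $(\g,\lie k)$. In each case one Cartan subalgebra serves for the whole class and for all central characters.

If $\g$ is not isomorphic to a Lie algebra of type A or C, every nonzero nilpotent orbit has dimension greater than $2n$. Then Proposition~\ref{prop:generic} and Corollary~\ref{cor:simple} apply to every simple holonomic module of infinite dimension.
\end{eg}

\subsection{Modules with the same weighting}
An element $s\in H$ acts on a weight module supported in $\lambda+Q$, and on its completion, by multiplying the component of weight $\lambda+\nu$ by $\nu(s)$. This operator identifies the module with its twist by $\operatorname{Ad}s$. So twisting $M$ by $H$ does not change $\W_t(M)$. We now prove the converse, without assuming that $\h$ is transversal to the union of the two associated varieties.

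\begin{theo}\label{theo:fibres}
Let $M$ and $M'$ be simple holonomic modules of Gelfand--Kirillov dimension greater than $n$. Suppose that $\h$ is transversal to $V(M)$ and to $V(M')$, and that $t$ is nonresonant for both central characters. Then $\W_t(M)\simeq\W_t(M')$ if and only if $M'$ is isomorphic to a twist of $M$ by an element of $H$.
\end{theo}
\begin{proof}
Identify both weightings with a simple module $L$, so that $M,M'\subseteq\widehat L$. Choose $\lambda\in t$ with $(p_Mp_{M'})(\lambda)\ne0$. The product $f$ of an element adapted to $M$ and an element adapted to $M'$ is adapted to both. We use the notation of Section~\ref{sec:core} for $M$ and this $f$, and write $x_i'$ for the units given by (c) for $M'$.

\emph{Step 1: $M'$ satisfies \eqref{eq:bounded}.} After shifting the filtration of $M'$, this holds for $\mu=\lambda$. Given $\nu$, choose $u\in F_{br}\U$ of weight $\nu$ with symbol $f^bx^\nu$, for $b$ large. For $m\in F_jM'$ we have
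\[
 u\psi_{\lambda-\nu}(m)=\psi_\lambda(um)\in F'_{j+br}L.
\]
The symbol of $u$ is injective on $\Gamma$, so $\psi_{\lambda-\nu}(m)\in F'_jL$.

By Lemma~\ref{lem:free} and Corollary~\ref{cor:bound}, both $RF_kM$ and $RF_kM'$ have rank $\beta(k)+O(k^{\delta-1})$. Fix $k$ so large that the sum of these ranks exceeds $\beta(k)$, and form $\cR$ and $\cM'$ for this $k$.

\emph{Step 2: each $\hat x_i$ satisfies a nonzero polynomial equation on $\cM'$.} Filter $\cM'$ by its intersections with $\prod_\mu\hbar^j\cL_\mu$. The factors are finitely generated graded $S[1/f]$-submodules of $\prod_\mu\Gamma_\mu[1/f]$. Multiplying by powers of $\hat f$, we may take homogeneous generators that come from the Rees module of $M'$. Since $\hat f$ is injective on $\widetilde L/\hbar^j\widetilde L$, such a generator $\sigma=(\sigma_\mu)$ has $\sigma_\mu\in\Gamma_\mu$ for all $\mu$. It is enough to show that a nonzero polynomial in $x_i$ kills $\sigma$.

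Represent $\sigma$ by the function $g(\nu)=x^\nu\sigma_{\lambda-\nu}$. Its values lie in one graded piece $E$ of $\Lambda_\infty$, and $\dim E<\infty$ by Proposition~\ref{prop:bound}. On $\Omega$-valued functions, $x_i$ acts as $\tau^{\alpha_i}$ and $x_i'$ acts as $\phi_i\tau^{\alpha_i}$, where $\phi_i=x_i'/x_i$ is a unit of $B[1/f]$. Lemma~\ref{lem:nilp} gives an $a$ with
\[
 (\phi_i\tau^{\alpha_i}-1)^ag=0\qquad(1\le i\le n).
\]
These recurrences have invertible first and last coefficients. A solution is therefore determined by its values on the box $0\le\nu_i<a$. So the $E$-valued solutions form a finite dimensional space. This space is stable under translation, which proves the claim.

\emph{Step 3: a common submodule.} Let $\mathcal E$ be the ring of functions on $Q$ spanned by the products $q(\nu)\nu(s)$, with $q$ a polynomial and $s\in H$. By Step 2 and the proof of Theorem~\ref{theo:core}, the maps
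\[
 \Psi_\nu\colon F_kM\oplus F_kM'\to\cL_\lambda,\qquad(m,m')\mapsto\hat x^\nu\,\psi_{\lambda-\nu}(m-m')\hbar^k,
\]
are given by one finite matrix with entries in $\mathcal E$. A nonzero element of $\mathcal E$ stays nonzero after multiplication by a nonzero polynomial. So there is a $\nu_0$ at which $\Psi_\nu$ has its largest rank and such that $p_Mp_{M'}$ does not vanish at $\mu_0=\lambda-\nu_0$.

By the choice of $k$, the subspaces $\psi_{\mu_0}(F_kM)$ and $\psi_{\mu_0}(F_kM')$ of $F'_kL_{\mu_0}$ have nonzero intersection. So $\ker\Psi_{\nu_0}$ contains a pair $(m,m')$ with $\psi_{\mu_0}(m)\ne0$. Take a minor of maximal size that is nonzero at $\nu_0$. All larger minors vanish identically. Hence Cramer's rule extends this pair to a family $(m(\nu),m'(\nu))\in\ker\Psi_\nu$ with coefficients in $\mathcal E$.

Consider the element of $\widehat L$ whose component of weight $\lambda-\nu$ is
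\[
 \psi_{\lambda-\nu}(m(\nu))=\psi_{\lambda-\nu}(m'(\nu)).
\]
It is nonzero. Polynomials in $\nu$ act on $\widehat L$ through $R$, and characters act through $H$. So this element lies in both $\sum_{s\in H}sM$ and $\sum_{s\in H}sM'$. These are semisimple modules whose simple submodules are $H$-twists of $M$ and of $M'$, respectively. They have a simple submodule in common, and the theorem follows.
\end{proof}

For $\g=\lie{sl}(3)$, the theorem places the simple holonomic modules of Gelfand--Kirillov dimension three that satisfy its hypotheses, taken up to $H$, inside the classification of \cite{GHN26}.

\section{The excluded cases and a conjecture for resonant cosets}\label{sec:limits}

Let $M$ be simple and holonomic, with $\h$ transversal to $V(M)$. If $\Dim M\le n$, then Proposition~\ref{prop:losev} and (T2) give $V(M)\cap\h^\perp=\{0\}$, so $M$ is finitely generated over $\U(\h)$. If $\Dim M>n$, it is not, by Corollary~\ref{cor:simple}(ii). So our condition on the dimension excludes exactly the objects of $\lie A$. The next two examples show that Theorem~\ref{theo:embedding} needs both this condition and nonresonance.

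\begin{eg}
Let $\g$ be of type A or C. Take a simple highest weight module of Gelfand--Kirillov dimension $n$, and choose twists $M_0,\dots,M_n$ of it by elements of $G$ with distinct associated varieties. Let $\h$ be transversal to the union of these varieties, and let $t$ be nonresonant. The modules $\W_t(M_i)$ have finite multiplicities. If one of them is simple, its multiplicities are constant on $t$ by Lemma~\ref{lem:support}. It is then the part supported in $t$ of an irreducible semisimple coherent family. There are at most $n$ such families with a given central character \cite{Mat00}. So the $n+1$ modules $\W_t(M_i)$ cannot be simple and pairwise non-isomorphic.
\end{eg}

\begin{eg}
Let $n\ge2$, and let $M$ be a simple Verma module for a Borel subalgebra $\lie b'$, with $\h$ transversal to its nilradical. Let $\lie n$ be the span of the positive root vectors of $\h$. By (T1), $\g=\lie n\oplus\lie b'$. So $M/\lie nM$ is one dimensional, of some weight $\mu$. For $t=\mu+Q$, the module $\W_t(M)$ has nonzero $\lie n$-coinvariants of weight $\mu$. By PBW, every weight space of weight outside $\mu+\sum\Z_{\ge0}\alpha_i$ generates a proper submodule. As $M$ is not $R$-torsion, some of these spaces are nonzero by Lemma~\ref{lem:free}. So $\W_t(M)$ is not simple.
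\end{eg}

We expect resonance to add only composition factors of a degenerate kind. Our proof does not show this, because the difference equations in Proposition~\ref{prop:bound} were derived from nonresonance.

\begin{conj}
Let $M$ be simple and holonomic with $\Dim M>n$, and let $\h$ be transversal to $V(M)$. For every $t\in\h^*/Q$, the module $\W_t(M)$ has exactly one composition factor, counted with multiplicity, on which all root vectors act injectively and whose annihilator is $\Ann M$.
\end{conj}

\end{document}
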